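\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conf}{Conf}

\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\sff}{I\!I}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the sharp $L^2$-Michael--Simon inequality}
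\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case and Mengesha showed that every isometric immersion $j \colon (\Sigma^n,g) \to (\bR^N,dx^2)$, $n \geq 3$, satisfies
\begin{equation*}
 \int_\Sigma \left( \lv \nabla u \rv^2 + \frac{n(n-2)}{4}\lv H \rv^2 u^2 \right) \geq \frac{n(n-2)}{4}\Vol(S^n)^{2/n}\left( \int_\Sigma \lv u \rv^{\frac{2n}{n-2}} \right)^{\frac{n-2}{n}} ,
\end{equation*}
and determined when equality holds.
We give a short proof of both statements by applying the Alexandrov--Bakelman--Pucci method to $w^{-2/(n-2)}$, where $w$ is a subsolution of the Euler--Lagrange equation.
The proof uses no concentration compactness, conformal balancing, or geometric measure theory, and it recovers the sharp Euclidean Sobolev inequality instead of assuming it.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n \geq 3$ and set
\begin{equation*}
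 p := \frac{2n}{n-2} , \qquad c := \frac{n(n-2)}{4} , \qquad A_n := c\Vol(S^n)^{\frac{2}{n}} .
\end{equation*}
Aubin~\cite{Aubin} and Talenti~\cite{Talenti} showed that $A_n$ is the best constant in the \defn{$L^2$-Sobolev inequality}
\begin{equation}
 \label{eqn:sobolev}
 \int_{\bR^n} \lv \nabla u \rv^2 \dvol \geq A_n \lV u \rV_p^2 .
\end{equation}

Michael and Simon~\cite{MichaelSimon} and Allard~\cite{Allard} found that Sobolev inequalities persist on submanifolds of Euclidean space at the cost of a mean curvature term.
The sharp $L^1$-inequality was proved by Brendle~\cite{Brendle} in codimension at most two and by Han and Xu~\cite{HanXu} in codimension at most four.
On minimal submanifolds of any codimension, Xu and Zhu~\cite{XuZhu} obtained the sharp constants for all exponents in $[2,n)$, refining work of Balogh, Krist\'aly, and Mester~\cite{BKM}.

The sharp \defn{$L^2$-Michael--Simon inequality} for arbitrary immersions is due to Case and Mengesha~\cite[Theorem~1.1]{CaseMengesha}.
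It concerns the energy
\begin{equation*}
 \mE(u) := \int_\Sigma \bigl( \lv \nabla u \rv^2 + c\lv H \rv^2u^2 \bigr) \dvol ,
\end{equation*}
where $H := \frac1n\tr\sff$ is the mean curvature vector.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}
 \label{thm:main}
 For every isometric immersion $j \colon (\Sigma^n,g) \to (\bR^N,dx^2)$, $n \geq 3$, and every $u \in \mD^{1,2}(\Sigma)$,
 \begin{equation}
  \label{eqn:main}
  \mE(u) \geq A_n \lV u \rV_p^2 .
 \end{equation}
 A nonzero $u \in \mD^{1,2}(\Sigma)$ gives equality if and only if $j$ is umbilic and $(\Sigma^n,g_u)$, $g_u := \lv u \rv^{\frac{4}{n-2}}g$, is quasi-equal to the unit sphere $(S^n,d\theta^2)$.
\end{theorem}

Here $\Sigma$ is connected and without boundary, but need not be complete.
The space $\mD^{1,2}(\Sigma)$ consists of those $u \in W^{1,2}_{\mathrm{loc}}(\Sigma)$ that have an \defn{approximating sequence};
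i.e.\ functions $\varphi_k \in C_c^\infty(\Sigma)$ with $\mE(u-\varphi_k) \to 0$ and $\varphi_k \to u$ in $L^2_{\mathrm{loc}}$.
A Riemannian manifold is \defn{quasi-equal} to $(S^n,d\theta^2)$ if it is homothetic to an open set $\Sigma' \subset S^n$ whose complement has capacity zero;
i.e.\ there are smooth functions, each equal to $1$ near $S^n \setminus \Sigma'$, that tend to zero in $W^{1,2}(S^n)$.

\begin{remark}
 These definitions make precise two conventions of~\cite{CaseMengesha}.
 First, the function space is written there as $W^{1,2}(\Sigma)$.
 If $\Sigma$ is incomplete, this must mean a closure of $C_c^\infty(\Sigma)$, as $u=1$ on a flat ball shows.
 Our space contains every $u$ with $\mE(u)<\infty$ that is a $W^{1,2}$-limit of functions $\varphi_k \in C_c^\infty(\Sigma)$:
 truncate $\varphi_k$ between $-\lv u \rv$ and $\lv u \rv$, use dominated convergence, and mollify.
 In particular, Theorem~\ref{thm:main} covers all of $W^{1,2}(\Sigma)$ when $\Sigma$ is complete.
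 Second, the diffeomorphism from $\Sigma$ to $\Sigma'$ must be understood to be a homothety, as the double cover of $S^n \setminus S^{n-2}$ shows.
\end{remark}

The proof in~\cite{CaseMengesha} starts from Inequality~\eqref{eqn:sobolev} and uses concentration compactness to produce a minimizer if the best constant is less than $A_n$.
It then balances the minimizer with the conformal group, applies the second variation argument of Frank and Lieb~\cite{FrankLieb}, and finishes with the monotonicity formula for stationary varifolds.
A version of Inequality~\eqref{eqn:main} in Cartan--Hadamard manifolds appears in~\cite{OpenAI}.
That argument, as adapted by Agnoletto, Da Silva, Nardulli, and Resende~\cite{ADNR}, also relies on Inequality~\eqref{eqn:sobolev} and on balancing;
see~\cite{ChenMa} for related inequalities.

We use none of these tools.
Our main observation is that a subsolution can take the place of a minimizer.
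Set $\Delta := \tr\nabla^2$ and
\begin{equation*}
 L := -\Delta + c\lv H \rv^2 .
\end{equation*}
A \defn{subsolution} is a nonzero, nonnegative, continuous, compactly supported function $w$ on $\Sigma$ that is $C^2$ and satisfies $Lw \leq cw^{p-1}$ on $\{ w>0 \}$.
Inequality~\eqref{eqn:main} follows from two facts.
\begin{enumerate}
 \item Every subsolution satisfies $\int w^p \dvol \geq \Vol(S^n)$.
 \item A function violating Inequality~\eqref{eqn:main} would give a subsolution such that $\int w^p \dvol < \Vol(S^n)$.
\end{enumerate}
The second fact is easy, because a differential inequality leaves room to cut off the critical nonlinearity.
The idea behind the first is visible when $\Sigma = \bR^n$.
There $v := w^{-2/(n-2)}$ satisfies $\frac1n\Delta v \leq (1+\lv \nabla v \rv^2)/2v$, and $\nabla v$ maps $\{ \nabla^2v \geq 0 \}$ onto $\bR^n$.
Hence
\begin{equation*}
 \Vol(S^n) = \int_{\bR^n} \frac{2^n \, dy}{(1+\lv y \rv^2)^n} \leq \int_{\{ \nabla^2 v \geq 0 \}} \frac{2^n\det\nabla^2v}{(1+\lv \nabla v \rv^2)^n} \, dx \leq \int_{\bR^n} w^p \, dx .
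\end{equation*}
In general we carry out this computation on the normal bundle.
The mean curvature enters through a perfect square, and it disappears on integrating over each fiber.

Several ingredients come from earlier work.
The use of the Alexandrov--Bakelman--Pucci (ABP) method for sharp inequalities follows Cabr\'e~\cite{Cabre}.
The map on the normal bundle, its Jacobian estimate, and the way in which we read off umbilicity follow Brendle~\cite{Brendle};
compare Chen's use of the Gauss map~\cite{Chen}.
Brendle~\cite{BrendleLog} also used a Gaussian weight to prove a sharp logarithmic Sobolev inequality in every codimension.
Our weight is, up to normalization, the transport target used by Xu and Zhu~\cite{XuZhu} for the exponent two;
see also~\cite{BKM,CNV}.
The substitution $v = w^{-2/(n-2)}$ is familiar from Obata's work~\cite{Obata}.
What appears to be new is the application of the ABP method to a subsolution of the critical equation, together with the exact cancellation of the mean curvature.

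We also recover the conformally invariant theorem from which Case and Mengesha derive their applications to spaceforms.
Let $j \colon (\Sigma^n,g) \to (S^N,d\theta^2)$ be a conformal immersion with mean curvature $H_S$, and write $g = e^{2\Upsilon}j^\ast d\theta^2$.
The \defn{extrinsic conformal Laplacian}~\cite{CaseGrahamKuo} and its potential $Q$ are determined by
\begin{equation}
 \label{eqn:extrinsic}
 -\Delta_g u + \frac{n-2}{2}Qu = e^{-\frac{n+2}{2}\Upsilon}\bigl( -\Delta_{j^\ast d\theta^2} + c + c\lv H_S \rv^2 \bigr)\bigl( e^{\frac{n-2}{2}\Upsilon}u \bigr) .
\end{equation}

\begin{theorem}
 \label{thm:sphere}
 For every conformal immersion $j \colon (\Sigma^n,g) \to (S^N,d\theta^2)$, $n \geq 3$, the inequality
 \begin{equation*}
  \int_\Sigma \Bigl( \lv \nabla u \rv^2 + \frac{n-2}{2}Qu^2 \Bigr) \dvol \geq A_n \lV u \rV_p^2
 \end{equation*}
 holds on $C_c^\infty(\Sigma)$, and hence on its completion with respect to the left-hand side.
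 A nonzero $u$ in the completion gives equality if and only if $(\Sigma^n,g_u)$ is quasi-equal to $(S^n,d\theta^2)$ and, for some $\Psi \in \Conf(S^N)$, the map $\Psi \circ j$ is a totally geodesic embedding that induces a constant multiple of $g_u$.
\end{theorem}

The remaining sections proceed in the following order.

In Section~\ref{sec:abp}, we prove the volume bound for subsolutions.

In Section~\ref{sec:subsolutions}, we construct subsolutions and deduce Inequality~\eqref{eqn:main}.
The tools needed up to this point are the area formula, Rellich's theorem, and linear elliptic regularity.

In Section~\ref{sec:equality}, we examine equality in the same estimates and finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:sphere}.

\section{The Alexandrov--Bakelman--Pucci argument}
\label{sec:abp}

In this section we bound the volume of a subsolution from below.
Fix an isometric immersion $j \colon (\Sigma^n,g) \to (\bR^N,dx^2)$, set $m := N-n$, and regard tangent and normal vectors as elements of $\bR^N$.
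We begin with the integral that removes the mean curvature (cf.\ \cite{BorosMoll} for $m=1$).

\begin{lemma}
 \label{lem:fiber}
 Let $\sigma>0$ and $h \in \bR^m$.
 The integral
 \begin{equation*}
  I := \int_{\bR^m} \frac{\bigl( \sigma^2 + \lv \eta \rv^2 - \lv \eta + h \rv^2 \bigr)_+^n}{\bigl( \sigma^2 + \lv \eta \rv^2 \bigr)^{n+m/2}} \, d\eta
 \end{equation*}
 is finite, positive, and independent of $\sigma$ and $h$.
\end{lemma}

\begin{proof}
 If $m=0$, then $I=1$.
 Otherwise, scale and rotate so that $\sigma=1$ and $h = (-\ell,0,\dotsc,0)$.
 The numerator then depends only on $s := \eta_1$.
 Integrating out the other variables and setting $s = \sinh t$ gives
 \begin{equation*}
  I = C\int_\bR \frac{\bigl( 1+s^2-(s-\ell)^2 \bigr)_+^n}{(1+s^2)^{n+1/2}} \, ds = C\int_\bR \bigl( 1 - F(t)^2 \bigr)_+^n \, dt , \qquad F(t) := \frac{\sinh t - \ell}{\cosh t} ,
 \end{equation*}
 where $C>0$ depends only on $n$ and $m$.
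 For $\alpha>0$, the condition $\lv F(t) \rv < \tanh\alpha$ is equivalent to
 \begin{equation*}
  \sinh(t-\alpha) < \ell\cosh\alpha < \sinh(t+\alpha) .
 \end{equation*}
 This defines an interval of length $2\alpha$ for every $\ell$.
 By the layer cake formula, $I$ equals its value $C\int (\cosh t)^{-2n} \, dt$ at $\ell=0$.
\end{proof}

Define a measure on $\bR^N$ by
\begin{equation*}
 d\gamma := \rho(y) \, dy , \qquad \rho(y) := \frac{2^n}{I}\bigl( 1 + \lv y \rv^2 \bigr)^{-n-m/2} .
\end{equation*}
Write $y = (z,\eta) \in \bR^n \times \bR^m$.
Lemma~\ref{lem:fiber}, with $\sigma^2 = 1+\lv z \rv^2$ and $h=0$, and stereographic projection give
\begin{equation}
 \label{eqn:mass}
 \gamma(\bR^N) = \int_{\bR^n} \left( \frac{2}{1+\lv z \rv^2} \right)^n dz = \Vol(S^n) .
\end{equation}

We now estimate the measure of the set of slopes that support $w^{-2/(n-2)}$.

\begin{proposition}
 \label{prop:abp}
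 Let $U \subset \Sigma$ be open, let $w \in C^2(U)$ be a positive function with $Lw \leq cw^{p-1}$, and set $v := w^{-2/(n-2)}$.
 Given an open set $B \subset U$, let $Z_w(B)$ be the set of $y \in \bR^N$ such that $v - \lp y,j \rp$ attains its infimum over $U$ at a point of $B$.
 Then
 \begin{equation*}
  \gamma\bigl( Z_w(B) \bigr) \leq \int_B w^p \dvol .
 \end{equation*}
\end{proposition}

\begin{proof}
 The chain rule gives $Lw = cw^{p-1}\bigl( \frac2n v\Delta v - \lv \nabla v \rv^2 + v^2\lv H \rv^2 \bigr)$, and hence
 \begin{equation}
  \label{eqn:v}
  \frac1n\Delta v \leq \frac{1 + \lv \nabla v \rv^2 - v^2\lv H \rv^2}{2v} .
 \end{equation}
 At a point $(x,\eta)$ of the normal bundle $T^\perp U$, define
 \begin{equation*}
  \Phi := \nabla v + \eta , \qquad M := \nabla^2v - \lp \sff , \eta \rp , \qquad a := \frac{1 + \lv \Phi \rv^2 - \lv \eta + vH \rv^2}{2v} .
 \end{equation*}
 In orthonormal tangent and normal frames, the differential of $\Phi \colon T^\perp U \to \bR^N$ is block triangular with diagonal blocks $M$ and the identity.
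 Its Jacobian with respect to $d\eta \dvol$ is therefore $\lv \det M \rv$.
 Since $\lv \Phi \rv^2 = \lv \nabla v \rv^2 + \lv \eta \rv^2$, completing the square in Inequality~\eqref{eqn:v} gives
 \begin{equation}
  \label{eqn:trace}
  \frac1n\tr M = \frac1n\Delta v - \lp H,\eta \rp \leq a .
 \end{equation}

 Let $\mC \subset T^\perp U$ be the closed set of those $(x,\eta)$ for which $x$ minimizes the function $v - \lp \Phi(x,\eta),j \rp$ over $U$.
 The Hessian of this function at $x$ is $M$.
 Thus $M \geq 0$ on $\mC$, and the arithmetic-geometric mean inequality gives $0 \leq \det M \leq a_+^n$ there.
 If $x$ minimizes $v - \lp y,j \rp$, then the tangential part of $y$ at $x$ is $\nabla v(x)$.
 Hence $Z_w(B) = \Phi(\mC \cap T^\perp B)$, which is a $\sigma$-compact set.
 The area formula yields
 \begin{equation}
  \label{eqn:chain}
  \gamma\bigl( Z_w(B) \bigr) \leq \int_{\mC \cap T^\perp B} \rho(\Phi)\det M \, d\eta \dvol \leq \int_B \int_{T_x^\perp\Sigma} \rho(\Phi) \, a_+^n \, d\eta \dvol .
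 \end{equation}
 By Lemma~\ref{lem:fiber}, with $\sigma^2 = 1 + \lv \nabla v \rv^2$ and $h = vH$, the last inner integral equals $v^{-n} = w^p$.
\end{proof}

For a subsolution, every slope occurs.

\begin{corollary}
 \label{cor:volume}
 If $w$ is a subsolution, then $\int_\Sigma w^p \dvol \geq \Vol(S^n)$.
 Equivalently, $c\lV w \rV_p^{p-2} \geq A_n$.
\end{corollary}

\begin{proof}
 The set $U := \{ w>0 \}$ is nonempty and relatively compact, and $v \to \infty$ at $\partial U$.
 Thus $Z_w(U) = \bR^N$.
 Apply Proposition~\ref{prop:abp} and Equation~\eqref{eqn:mass}, and note that $(p-2)/p = 2/n$.
\end{proof}

\section{The construction of subsolutions}
\label{sec:subsolutions}

In this section we turn a test function into a subsolution and prove Inequality~\eqref{eqn:main}.
We use the standard device of truncating the nonlinearity, here above a barrier $\psi$.
A constant barrier suffices for the inequality;
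the general case is used in Section~\ref{sec:equality}.

\begin{lemma}
 \label{lem:subsolution}
 Let $\psi \in C^\infty(\Sigma)$ be positive with $L\psi \geq 0$, and let $\phi \in W^{1,2}(\Sigma)$ be compactly supported with $0 \leq \phi \leq \psi$.
 Let $\kappa>1$, and suppose that $\lambda>0$ satisfies
 \begin{equation*}
  \delta := \lambda\lV \phi \rV_p^2 - \mE(\phi) > 0 .
 \end{equation*}
 Then there is a compactly supported $f \in W^{1,2}(\Sigma)$ such that
 \begin{equation*}
  0 \leq f \leq \kappa\psi , \qquad \lambda\lV f \rV_p^2 - \mE(f) \geq \delta ,
 \end{equation*}
 and such that the positive multiple $w$ of $f$ with $c\lV w \rV_p^{p-2} = \lambda\kappa^{p-2}$ is a subsolution.
\end{lemma}

\begin{proof}
 Pick a smooth compact domain $\Omega \subset \Sigma$, possibly without boundary, whose interior contains $\supp\phi$.
 Since $\frac12\Delta\lv j \rv^2 = n + n\lp H,j \rp$, every $f \in W_0^{1,2}(\Omega)$ satisfies
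 \begin{equation*}
  n\lV f \rV_2^2 = -\int_\Omega f \lp 2\nabla f + nfH , j \rp \dvol \leq C_\Omega \lV f \rV_2 \, \mE(f)^{1/2} .
 \end{equation*}
 Thus $\mE^{1/2}$ is an equivalent norm on $W_0^{1,2}(\Omega)$.

 Pick an odd function $\tau \in C^\infty(\bR)$ such that $0 \leq \tau' \leq 1$, with $\tau'=1$ on $[0,1]$ and $\tau'=0$ on $[\kappa,\infty)$.
 For $f \in W_0^{1,2}(\Omega)$, set
 \begin{equation*}
  Tf := \psi\,\tau(f/\psi) , \qquad J(f) := \lambda\lV Tf \rV_p^2 - \mE(f) .
 \end{equation*}
 Since $\lv Tf \rv \leq \kappa\psi$, the functional $J$ is bounded above and its maximizing sequences are bounded.
 By Rellich's theorem, some maximizing sequence converges weakly and almost everywhere.
 Dominated convergence and the lower semicontinuity of $\mE$ show that its limit $f$ maximizes $J$.
 Replacing $f$ by $\lv f \rv$, we may take $f \geq 0$.
 Since $J(f) \geq J(\phi) = \delta$, we have $Tf \neq 0$, and $f$ is a weak solution of
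 \begin{equation}
  \label{eqn:truncated}
  Lf = \lambda\lV Tf \rV_p^{2-p}(Tf)^{p-1}\tau'(f/\psi) .
 \end{equation}
 The right-hand side is bounded, so $f$ is $C^1$ up to $\partial\Omega$, where it vanishes.
 The right-hand side is then Lipschitz, so $f$ is $C^2$ in the interior;
 see~\cite[Chapters~6, 8, and~9]{GilbargTrudinger}.
 Extend $f$ by zero.

 Set $\zeta := (f-\kappa\psi)_+$.
 Since $Lf=0$ where $\zeta>0$,
 \begin{equation*}
  \mE(\zeta) = \int_\Omega \zeta \, L(f-\kappa\psi) \dvol \leq 0 .
 \end{equation*}
 Hence $f \leq \kappa\psi$, and consequently $f/\kappa \leq Tf \leq f$.
 It follows that $\lambda\lV f \rV_p^2 - \mE(f) \geq J(f) \geq \delta$ and, by Equation~\eqref{eqn:truncated}, that
 \begin{equation*}
  Lf \leq \lambda\kappa^{p-2}\lV f \rV_p^{2-p}f^{p-1} \quad \text{on $\{ f>0 \}$} .
 \end{equation*}
 After scaling, this is the inequality $Lw \leq cw^{p-1}$.
\end{proof}

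\begin{proof}[Proof of Inequality~\eqref{eqn:main}]
 Let $u \in C_c^\infty(\Sigma)$ be nonzero.
 Apply Lemma~\ref{lem:subsolution} with $\phi = \lv u \rv$ and $\psi = \max\lv u \rv$, and with any $\kappa>1$ and $\lambda > \mE(u)/\lV u \rV_p^2$.
 Corollary~\ref{cor:volume} gives $\lambda\kappa^{p-2} \geq A_n$.
 Taking the infimum over $\kappa$ and $\lambda$ proves the inequality on $C_c^\infty(\Sigma)$.
 Approximating sequences therefore converge in $L^p(\Sigma)$, so the inequality extends to $\mD^{1,2}(\Sigma)$.
\end{proof}

\section{The case of equality}
\label{sec:equality}

In this section we show that equality in Inequality~\eqref{eqn:main} forces equality in Inequality~\eqref{eqn:chain}, from which the geometry can be read off.

We first make the usual reductions.
Suppose that a nonzero $u \in \mD^{1,2}(\Sigma)$ gives equality, and let $(\varphi_k)$ be an approximating sequence.
By the continuity of the lattice operations on Sobolev functions, the compactly supported functions $\min\{ \lv \varphi_k \rv , \lv u \rv \}$ converge to $\lv u \rv$ in energy and in $L^p$.
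Thus $\lv u \rv \in \mD^{1,2}(\Sigma)$ also gives equality.
After replacing $u$ by a multiple of $\lv u \rv$, the first variation gives, in the weak sense,
\begin{equation}
 \label{eqn:extremal}
 Lu = cu^{p-1} , \qquad \int_\Sigma u^p \dvol = \Vol(S^n) .
\end{equation}
The regularity theorem of Trudinger~\cite{Trudinger} and Brezis and Kato~\cite{BrezisKato} states that a $W^{1,2}_{\mathrm{loc}}$-solution of $\Delta u = Vu$ with $V \in L^{n/2}_{\mathrm{loc}}$ lies in $L^q_{\mathrm{loc}}$ for all $q<\infty$.
It applies with $V = c\lv H \rv^2 - cu^{p-2}$.
Linear regularity and the strong maximum principle then show that $u$ is positive and smooth.
The sign of the original function is thus in $W^{1,2}_{\mathrm{loc}}$ and takes the values $\pm1$, so it is constant.
Hence every nonzero function that gives equality is a multiple of a \defn{normalized extremal};
i.e.\ a smooth positive function that gives equality and satisfies Equations~\eqref{eqn:extremal}.

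A normalized extremal need not have compact support, but almost every slope still occurs.

\begin{lemma}
 \label{lem:slopes}
 If $u$ is a normalized extremal, then $\gamma\bigl( Z_u(\Sigma) \bigr) = \Vol(S^n)$.
\end{lemma}

\begin{proof}
 Let $\varepsilon \in (0,1)$ and apply Lemma~\ref{lem:subsolution} with $\psi = u$, $\kappa = 1+\varepsilon$, and $\lambda = A_n+\varepsilon$.
 Since $\lambda\lV u \rV_p^2 - \mE(u) = \varepsilon\lV u \rV_p^2$, taking $\phi = \min\{ \lv \varphi_k \rv , u \}$ with $k$ large gives $\delta \geq \varepsilon(1-\varepsilon)\lV u \rV_p^2$.
 Inequality~\eqref{eqn:main} implies that $\varepsilon\lV f \rV_p^2 \geq \delta$.
 Hence
 \begin{equation*}
  0 \leq f \leq (1+\varepsilon)u , \qquad \lV f \rV_p^2 \geq (1-\varepsilon)\lV u \rV_p^2 .
 \end{equation*}
 As $\varepsilon \to 0$, it follows that $f^p \to u^p$ in $L^1$.
 Since $c\lV u \rV_p^{p-2} = A_n$, the factor relating $w$ to $f$ tends to $1$.
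 We thus obtain subsolutions $w_k$ and numbers $t_k \to 1$ such that $w_k \leq t_ku$ and $w_k \to u$ almost everywhere.

 Set $v_k := w_k^{-2/(n-2)} \in (0,\infty]$ and $v := u^{-2/(n-2)}$.
 Fix a compact set $K \subset \Sigma$ and put $F_k := Z_{w_k}(\{ w_k>0 \} \setminus K)$.
 Suppose that $y \notin F_k$ for infinitely many $k$.
 For these $k$, the function $v_k - \lp y,j \rp$ attains its minimum at some $x_k \in K$, and so
 \begin{equation*}
  t_k^{-2/(n-2)}v(x_k) - \lp y,j(x_k) \rp \leq v_k(z) - \lp y,j(z) \rp
 \end{equation*}
 for all $z \in \Sigma$.
 Along a subsequence, $x_k \to x \in K$.
 Then $v(x) - \lp y,j(x) \rp \leq v(z) - \lp y,j(z) \rp$ for almost every $z$, and by continuity for every $z$.
 Thus $y \in Z_u(\Sigma)$.

 Each $y \notin Z_u(\Sigma)$ therefore lies in all but finitely many $F_k$.
 Fatou's lemma and Proposition~\ref{prop:abp} give
 \begin{equation*}
  \gamma\bigl( \bR^N \setminus Z_u(\Sigma) \bigr) \leq \liminf_{k\to\infty} \gamma(F_k) \leq \int_{\Sigma \setminus K} u^p \dvol .
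 \end{equation*}
 Now let $K$ exhaust $\Sigma$ and use Equation~\eqref{eqn:mass}.
\end{proof}

We next classify normalized extremals.
The isometry with a subset of the sphere is obtained by evaluating $\Phi$ where the square $\lv \eta + vH \rv^2$ vanishes.

\begin{proposition}
 \label{prop:rigidity}
 Let $u$ be a normalized extremal.
 Then $j$ is an umbilic embedding and $(\Sigma,g_u)$ is isometric to an open subset of $(S^n,d\theta^2)$ whose complement has capacity zero.
 Moreover, there are constants $b>0$ and $\beta \in \bR^N$ such that $v := u^{-2/(n-2)}$ and $Y := \nabla v - vH$ satisfy
 \begin{equation}
  \label{eqn:bubble}
  Y = bj - \beta , \qquad 2bv = 1 + \lv Y \rv^2 .
 \end{equation}
\end{proposition}

\begin{proof}
 Use the notation of the proof of Proposition~\ref{prop:abp} with $w=u$ and $B=U=\Sigma$, and set $\mO := \{ a>0 \} \subset T^\perp\Sigma$.
 By Lemma~\ref{lem:slopes}, both inequalities in~\eqref{eqn:chain} are equalities.
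 The second equality shows that the open set $\mO \setminus \mC$ has measure zero, hence is empty, and that $\det M = a^n$ on $\mO$.
 Together with $M \geq 0$ and Inequality~\eqref{eqn:trace}, this gives
 \begin{equation}
  \label{eqn:pure-trace}
  M = ag \quad \text{on $\mO$} .
 \end{equation}
 In particular, $\Phi\vert_\mO$ is a local diffeomorphism.
 The first equality shows that almost every $y$ has at most one preimage in $\mC$.
 Hence $\Phi\vert_\mO$ is injective, for otherwise an open set of points would have two preimages.

 The section $\eta = -vH$ lies in $\mO$, because along it $\Phi = Y$ and $a$ equals the positive function $b := (1+\lv Y \rv^2)/2v$.
 Thus $Y$ is injective.
 Also, $\mO$ meets every fiber in a nonempty open set, so differentiating the trace-free part of Equation~\eqref{eqn:pure-trace} in $\eta$ gives $\sff = g \otimes H$.
 The Codazzi equation now gives $\nabla^\perp H = 0$, and hence $dH = -\lv H \rv^2 dj$.
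 Using Equation~\eqref{eqn:pure-trace} at $\eta=-vH$, we find that
 \begin{equation*}
  dY(e) = \nabla_e\nabla v + \sff(e,\nabla v) - dv(e)H + v\lv H \rv^2e = \nabla_e\nabla v + v\lv H \rv^2e = be
 \end{equation*}
 for every tangent vector $e$.
 Thus $dY = b \, dj$, and so $db \wedge dj = 0$.
 Since $dj$ has rank at least two, $b$ is constant.
 This proves Equations~\eqref{eqn:bubble}.

 Let $\pi \colon \bR^N \to S^N$ be inverse stereographic projection, so that $\pi^\ast d\theta^2 = e^{2\omega}dy^2$ with $e^\omega = 2/(1+\lv y \rv^2)$.
 By Equations~\eqref{eqn:bubble}, $(\pi \circ Y)^\ast d\theta^2 = v^{-2}g = g_u$.
 The immersion $Y$ is umbilic with mean curvature $H/b$.
 Therefore $\pi \circ Y$ is umbilic, and its mean curvature corresponds to
 \begin{equation*}
  e^{-2\omega}\left( \frac{H}{b} - (D\omega)^\perp \right) = e^{-2\omega}\left( \frac{H}{b} + \frac{2Y^\perp}{1+\lv Y \rv^2} \right) = 0 ,
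 \end{equation*}
 where $D\omega$ is the Euclidean gradient.
 Being injective and totally geodesic, $\pi \circ Y$ identifies $(\Sigma,g_u)$ with an open subset $\Sigma'$ of a great sphere $S^n \subset S^N$.
 In particular, $j$ is an embedding.
 By Equations~\eqref{eqn:extremal}, $\Sigma'$ has full measure.

 Finally, integration by parts and the equation $Lu = cu^{p-1}$ give
 \begin{equation*}
  \mE(u\chi) = \int_\Sigma \bigl( u^2\lv \nabla \chi \rv^2 + cu^p\chi^2 \bigr) \dvol = \int_{S^n} \bigl( \lv \nabla \chi \rv_{d\theta^2}^2 + c\chi^2 \bigr) \dvol_{d\theta^2}
 \end{equation*}
 for all $\chi \in C_c^\infty(\Sigma')$.
 Hence $(\varphi_k/u)$ is Cauchy in $W^{1,2}(S^n)$, and its limit is $1$.
 The functions $1 - \varphi_k/u$ show that $S^n \setminus \Sigma'$ has capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Inequality~\eqref{eqn:main} was proved in Section~\ref{sec:subsolutions}, and Proposition~\ref{prop:rigidity} shows that the conditions for equality are necessary.

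 Conversely, suppose that $j$ is umbilic and that $u \in \mD^{1,2}(\Sigma)$ makes $(\Sigma,g_u)$ quasi-equal to $(S^n,d\theta^2)$.
 Scale $u$ so that it is positive and $g_u$ has sectional curvature one.
 Sets of capacity zero have measure zero, so $\int u^p \dvol = \Vol(S^n)$.
 By the Gauss equation, $g$ has scalar curvature $n(n-1)\lv H \rv^2$, so $L$ is the conformal Laplacian of $g$.
 Since $g_u$ has scalar curvature $n(n-1)$, it follows that $Lu = cu^{p-1}$.
 Testing this equation against an approximating sequence gives $\mE(u) = c\Vol(S^n) = A_n\lV u \rV_p^2$.
\end{proof}

It remains to pass from Euclidean space to the sphere.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
 By Equation~\eqref{eqn:extrinsic}, replacing $(g,u)$ by $(j^\ast d\theta^2,e^{\frac{n-2}{2}\Upsilon}u)$ preserves $g_u$ and both sides of the inequality.
 We may therefore take $j$ to be isometric.
 As an immersion into $\bR^{N+1}$, it has mean curvature $H = H_S - j$ and the same trace-free second fundamental form as in $S^N$.
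 The left-hand side of the inequality is thus $\mE(u)$.
 Since conformal maps preserve umbilicity, Theorem~\ref{thm:main} gives the inequality and the sufficiency of the conditions for equality.

 For necessity, let $u$ be a normalized extremal and apply Proposition~\ref{prop:rigidity}.
 Since $\lv j \rv = 1$ and $\lp Y,j \rp = v$, Equations~\eqref{eqn:bubble} give
 \begin{equation*}
  v = b - \lp \beta,j \rp , \qquad \lv \beta \rv^2 = b^2 - 2bv + \lv Y \rv^2 = b^2-1 .
 \end{equation*}
 For such $b$ and $\beta$, there is a conformal dilation $\Psi$ of $S^N$ with $\Psi^\ast d\theta^2 = (b - \lp \beta,x \rp)^{-2}d\theta^2$.
 Then $\Psi \circ j$ is an umbilic embedding that induces $g_u$.
 As $g_u$ has sectional curvature one, the Gauss equation shows that $\Psi \circ j$ is totally geodesic.
\end{proof}

\section*{Declarations}

\subsection*{AI Statement}
An AI system developed the arguments in this paper and wrote the text.

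\end{document}
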